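\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\title{A short proof of the interior Lipschitz regularity for viscosity and weak solutions of the pseudo $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemme}[theo]{Lemma}
\def\R{\mathbb R}

\begin{document}
\maketitle

\begin{abstract}
Let $\tilde\Delta_p u=\sum_{i=1}^N\partial_i(|\partial_i u|^{p-2}\partial_i u)$, with $p>2$. Demengel proved that bounded viscosity (resp.\ weak) solutions of $\tilde\Delta_p u=(p-1)f$ are locally Lipschitz when $f$ is continuous (resp.\ bounded), by means of an estimate between a sub-solution and a super-solution. We obtain this estimate from a single doubling of variables, which is the same for all $p>2$ and needs no preliminary H\"older bound.
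\end{abstract}

\section{Introduction}

The subject of this note is the interior Lipschitz estimate for the pseudo $p$-Laplace equation
\begin{equation}\label{eq1}
\sum_{i=1}^N\partial_i(|\partial_i u|^{p-2}\partial_i u)=(p-1)f,\qquad p>2,
\end{equation}
whose weak solutions are the local minimizers of
$$\frac1p\int\sum_{i=1}^N|\partial_i u|^p+(p-1)\int fu .$$
Ellipticity is lost as soon as one partial derivative vanishes. Thus a large gradient does not make the equation uniformly elliptic, as it does for the $p$-Laplacian.

Gradient bounds for weak solutions go back to Uraltseva and Urdaletova \cite{UU}, for $p>3$. Brasco and Carlier \cite{BC} showed that the gradient belongs to every $L^q_{loc}$, $q<\infty$. For $f$ in a suitable Sobolev space, Lipschitz continuity was obtained by Bousquet, Brasco and Julin \cite{BBJ} when $N=2$ or $p\ge4$, and by Bousquet, Brasco, Leone and Verde \cite{BBLV} for all $N$ and all $p\geq 2$, through Moser iterations. Functionals with general growth are treated by Lee, Ok and Stroffolini \cite{LOS}.

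Demengel \cite{D} used instead the method of Ishii and Lions \cite{IL}, which requires no derivative of $f$. Her main result is the following.

\begin{theo}\label{th1}
Let $p>2$ and $f,g\in{\cal C}(\overline{B_1})$. Let $u,v:B_1\to\R$ be respectively upper and lower semicontinuous, with
$$\sum_i|\partial_i u|^{p-2}\partial_{ii}u\ge f,\qquad \sum_i|\partial_i v|^{p-2}\partial_{ii}v\le g$$
in the viscosity sense. For each $r\in(0,1)$ there is a constant $c_r$ such that
$$u(x)-v(y)\le\sup_{B_1}(u-v)+c_r|x-y|\qquad\text{for all }x,y\in B_r .$$
If $u$ and $v$ are bounded, one can take
$$c_r=C(N,p,r)\Big(|u|_\infty+|v|_\infty+(|f|_\infty+|g|_\infty)^{\frac1{p-1}}\Big).$$
\end{theo}

The proof in \cite{D} has four cases: a H\"older estimate and then the Lipschitz estimate, each for $p\le4$ and for $p\geq4$. The extension to pseudo Pucci operators by Birindelli and Demengel \cite{BD} keeps these four cases. Byun and Kim \cite{ByK}, who allow a different exponent in each direction, also begin with a H\"older estimate.

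We prove Theorem \ref{th1} in one step and without cases. Two observations make this possible.

The first one concerns localization. With the usual penalization, of the form $\omega(|x-y|)+|x-x_o|^2$, the functions $u$ and $v$ are tested with different gradients. This is harmless when the second order part of the operator does not depend on the gradient, as in \cite{CF}. For (\ref{eq1}) the difference has to be bounded by a power of $|x-y|$, and this is the purpose of the H\"older estimate in \cite{D}. We use instead
$$\Phi(t,h)=2t-t^{1+\tau}+2h\sqrt t+h^2,\qquad t=|x-y|,\quad h=|x-x_o|^2 .$$
Because of the mixed term, $\Phi_h\le4\sqrt t\,\Phi_t$. The relative difference of the two gradients is then $O(\sqrt t)$ at every point, with no information on $u$ and $v$.

The second one concerns the degeneracy. In \cite{D,BD,ByK} a negative eigenvalue of a weighted Hessian is found by constructing a test vector, which for large exponents is supported on the large coordinates of $x-y$. We replace this construction by the elementary inequality
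$$\sum_i|e_i|^{p-2}P_{ii}\ge N^{-p}\langle Pe,e\rangle^{p/2}\qquad(|e|=1,\ 0\le P\le I).$$
With it, one only has to test in the direction of $x-y$, as for the Laplacian.

The general scheme remains that of \cite{IL} and \cite{D}. Concave profiles of the type $2t-t^{1+\tau}$ appear in \cite{IS,D}. The idea that a small $\tau$ compensates a loss of ellipticity of power type comes from the case $p>4$ of \cite{D}. Localizing weights that multiply a power of $|x-y|$ have been used for equations with a coercive Hamiltonian in \cite{CLP,AT}.

As in \cite{D}, the estimate for solutions follows from Theorem \ref{th1}.

\begin{theo}\label{th2}
Let $p>2$ and $r\in(0,1)$. Let $u$ be a bounded solution of (\ref{eq1}) in $B_1$, either in the viscosity sense with $f\in{\cal C}(\overline{B_1})$, or in the weak sense with $f\in L^\infty(B_1)$. Then
$${\rm Lip}_{B_r}u\le C(N,p,r)\Big(|u|_\infty+|f|_\infty^{\frac1{p-1}}\Big).$$
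\end{theo}

We quote two classical results, both of which are also used in \cite{D}: the theorem on sums and, for the weak case of Theorem \ref{th2} only, the continuity of weak solutions. They are stated in Section 2, where we also deduce Theorem \ref{th2} from Theorem \ref{th1}, without approximating $f$. Section 3 contains the proof of Theorem \ref{th1}.

\section{Viscosity solutions and weak solutions}

\subsection{Reminders on viscosity solutions}

{\em Notation: $B_r$ is the open ball of radius $r$ about the origin of $\R^N$, and $|\cdot|_\infty$ is the norm of $L^\infty(B_1)$. The coordinates of vectors $q,e$ are written $q_i,e_i$. Symmetric matrices are ordered as quadratic forms, $|A|$ is the operator norm, and $I$ is the identity in any dimension. We set}
$$F(q,X)=\sum_{i=1}^N|q_i|^{p-2}X_{ii},$$
{\em so that (\ref{eq1}) reads $F(Du,D^2u)=f$.}

\begin{defi}
Let $f$ be continuous. An upper semicontinuous function $u$ satisfies $F(Du,D^2u)\ge f$ in the viscosity sense if $F(D\varphi(x),D^2\varphi(x))\ge f(x)$ whenever $\varphi$ is ${\cal C}^2$ and $u-\varphi$ has a local maximum at $x$. The opposite inequality is defined likewise for lower semicontinuous functions, with local minima. A viscosity solution satisfies both.
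\end{defi}

The closed super-jet $\bar J^{2,+}u(x)$ is the set of limits of $(D\varphi_n(x_n),D^2\varphi_n(x_n))$, where $\varphi_n$ is ${\cal C}^2$, $u-\varphi_n$ has a local maximum at $x_n$, and $(x_n,u(x_n))\to(x,u(x))$. The closed sub-jet is $\bar J^{2,-}v=-\bar J^{2,+}(-v)$. By continuity of $F$, $f$ and $g$, the hypotheses of Theorem \ref{th1} give $F\ge f(x)$ on $\bar J^{2,+}u(x)$ and $F\le g(y)$ on $\bar J^{2,-}v(y)$.

The next statement is the theorem on sums \cite[Theorem 3.2]{CIL}.

\begin{lemme}\label{sums}
Let $u$ be upper and $v$ lower semicontinuous in $B_1$. Assume that $u(x)-v(y)-\varphi(x,y)$ has a local maximum at $(\bar x,\bar y)\in B_1\times B_1$, and that $\varphi$ is ${\cal C}^2$ near this point. Put $H=D^2\varphi(\bar x,\bar y)$. For every $\iota>0$ there are symmetric matrices $X,Y$ such that
$$(D_x\varphi(\bar x,\bar y),X)\in\bar J^{2,+}u(\bar x),\qquad(-D_y\varphi(\bar x,\bar y),Y)\in\bar J^{2,-}v(\bar y),$$
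$$-\Big(\frac1\iota+|H|\Big)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le H+\iota H^2 .$$
\end{lemme}

\subsection{Weak solutions satisfy viscosity inequalities}

Put $a(q)=(|q_i|^{p-2}q_i)_{1\le i\le N}$. A weak solution of (\ref{eq1}) is a function $u\in W^{1,p}_{loc}(B_1)$ such that ${\rm div}\,a(Du)=(p-1)f$ in the sense of distributions. We have
$$\langle a(q),q\rangle\ge N^{1-p/2}|q|^p,\qquad|a(q)|\le|q|^{p-1}.$$
Under these growth conditions, a bounded weak solution with bounded right hand side has a continuous representative, see \cite[Chapter 4, Theorem 1.1]{LU} or \cite{S}. We work with this representative, and no bound on its modulus of continuity will be used. The following argument is standard, see for instance \cite{BK,D}.

\begin{prop}\label{weak}
Let $u$ be a continuous weak solution of (\ref{eq1}) in $B_1$, with $k=|f|_\infty<\infty$. Then $-k\le F(Du,D^2u)\le k$ in the viscosity sense.
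\end{prop}

\begin{proof}
Suppose that $u-\varphi$ has a local maximum at a point $z$ where $F(D\varphi,D^2\varphi)<-k$. After adding a constant and $|x-z|^4$ to $\varphi$, we have $u(z)=\varphi(z)$, and there is a small ball $B$ about $z$ such that $u<\varphi$ on $\partial B$ and $F(D\varphi,D^2\varphi)<-k$ in $B$. For small $\epsilon>0$, the function $w=(u-\varphi+\epsilon)^+$ vanishes near $\partial B$ and is positive near $z$. Since $a$ is monotone and ${\cal C}^1$,
$$0\le\int_B\langle a(Du)-a(D\varphi),Dw\rangle=(p-1)\int_B\big(F(D\varphi,D^2\varphi)-f\big)w<0,$$
a contradiction. The other inequality follows by considering $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Apply Theorem \ref{th1} with $v=u$. For a viscosity solution take $g=f$. For a weak solution, Proposition \ref{weak} allows us to take the constants $-k$ and $k$ as right hand sides.
\end{proof}

\section{Proof of Theorem \ref{th1}}

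In this section $c,C,C_1,C_2$ are positive constants depending only on $N$ and $p$, and $C$ may change from line to line. We fix
$$\beta=\frac12\min(1,p-2),\qquad\tau=\frac\beta p\le\frac16 .$$

\subsection{Material: an inequality and a barrier}

\begin{lemme}\label{ell}
If $|e|=1$ and $0\le P\le I$, then $F(e,P)\ge N^{-p}\langle Pe,e\rangle^{p/2}$.
\end{lemme}

\begin{proof}
Choose $k$ for which $e_k^2P_{kk}$ is largest. Since $|P_{ij}|\le\sqrt{P_{ii}P_{jj}}$, we have $\langle Pe,e\rangle\le N^2e_k^2P_{kk}$. Since $|e_k|\le1$ and $0\le P_{ii}\le1$ for all $i$, we also have $F(e,P)\ge|e_k|^{p-2}P_{kk}\ge(e_k^2P_{kk})^{p/2}$.
\end{proof}

Given $x_o\in\R^N$, write $t=|x-y|$, $h=|x-x_o|^2$, and define
$$\phi(x,y)=\Phi(t,h)=\omega(t)+2h\sqrt t+h^2,\qquad\omega(t)=2t-t^{1+\tau}.$$
Note that $\phi\ge t+h^2$ when $t\le1$, and that $\phi(x_o,y)\le2|x_o-y|$. The next lemma says that, up to a relative error $O(\sqrt t)$, one may differentiate $\phi$ as if $h$ were constant.

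\begin{lemme}\label{bar}
Let $0<t\le1$, $h\le1$ and $e=(x-y)/t$. The numbers $\lambda=\Phi_t$ and $\delta=-t\Phi_{tt}/\Phi_t$ satisfy
\begin{equation}\label{ld}
\lambda\ge\frac12,\qquad\frac\tau2\,t^\tau\le\delta\le\frac12 .
\end{equation}
Moreover $D_x\phi=\lambda q$, $D_y\phi=-\lambda e$ and $D^2\phi=\frac\lambda tA$, where
\begin{equation}\label{err}
|q-e|+|A-A_0|\le C\sqrt t
\end{equation}
and
$$A_0=\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix},\qquad Z=I-(1+\delta)\,e\otimes e .$$
\end{lemme}

\begin{proof}
We have
$$\lambda=\omega'(t)+\frac h{\sqrt t},\qquad\delta\lambda=\tau(1+\tau)t^\tau+\frac h{2\sqrt t}.$$
As $\frac12\le\omega'\le2$ and $\tau(1+\tau)\le\frac14$, comparing the two sums term by term gives (\ref{ld}). It also follows that $\Phi_h=2(\sqrt t+h)\le4\lambda\sqrt t$. Since
$$D_x\phi=\lambda e+2\Phi_h\,(x-x_o),\qquad D_y\phi=-\lambda e,$$
we get $|q-e|\le8\sqrt t$. Finally, differentiating twice in $(x,y)$,
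\begin{align*}
D^2\phi={}&\Phi_t\,D^2t+\Phi_{tt}\,Dt\otimes Dt\\
&+t^{-1/2}(Dt\otimes Dh+Dh\otimes Dt)+2\,Dh\otimes Dh+2(\sqrt t+h)D^2h .
\end{align*}
The first line equals $\frac\lambda tA_0$. The second has norm at most $Ct^{-1/2}$, because $Dt$, $Dh$ and $D^2h$ are bounded. Multiplying by $t/\lambda\le2t$ gives (\ref{err}).
\end{proof}

Let now $u,v,f,g,r$ be as in Theorem \ref{th1}. We may assume that $m=\sup_{B_1}(u-v)$ is finite. Set
$$R=\frac{1-r}3,\qquad M=\max_{\overline{B_{1-R}}}u-\min_{\overline{B_{1-R}}}v-m,\qquad K=|f|_\infty+|g|_\infty .$$
By semicontinuity $M$ is finite. If $M\le0$ there is nothing to prove, so let $M>0$. For $x_o\in B_r$, the set
$$Q=\{(x,y):\ |x-x_o|\le R,\ |x-y|\le R\}$$
is a compact subset of $B_{1-R}\times B_{1-R}$. The theorem will follow at once from the following statement.

\medskip
\noindent{\bf Claim.} {\em There is $\Lambda\ge1$, depending only on $N$ and $p$, such that for $L=\Lambda MR^{-4}+2K^{\frac1{p-1}}$ and for every $x_o\in B_r$,}
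\begin{equation}\label{claim}
\psi(x,y):=u(x)-v(y)-m-L\phi(x,y)\le0\qquad\text{on }Q .
\end{equation}

\subsection{Proof of (\ref{claim})}

Let $\Lambda\ge1$, and suppose that the upper semicontinuous function $\psi$ has a positive maximum over $Q$, at $(\bar x,\bar y)$. We use the notation of Lemma \ref{bar} at this point. By the definition of $m$ we have $t>0$. Moreover $t+h^2\le\phi<M/L\le R^4/\Lambda$. Hence $(\bar x,\bar y)$ is interior to $Q$, and
\begin{equation}\label{small}
0<t<1/\Lambda .
\end{equation}
We shall bound $t$ from below in terms of $N$ and $p$ alone.

Put $\mu=L\lambda/t$. Apply Lemma \ref{sums} with $\varphi=L\phi$, so that $H=\mu A$, and with $\iota=1/(2\mu)$. Call the resulting matrices $\mu X$ and $\mu Y$. The viscosity inequalities are
$$F(L\lambda q,\mu X)\ge f(\bar x),\qquad F(L\lambda e,\mu Y)\le g(\bar y).$$
By homogeneity, and since $L\lambda\ge K^{\frac1{p-1}}$, they imply
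\begin{equation}\label{visc}
F(e,Y)-F(q,X)\le\frac{K\,t}{(L\lambda)^{p-1}}\le t .
\end{equation}
By (\ref{err}) and $|A_0|\le2$, the matrix inequality gives
\begin{equation}\label{mat}
-CI\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le A+\frac12A^2\le A_0+\frac12A_0^2+C_1\sqrt t\,I .
\end{equation}
In particular $|X|+|Y|\le C$. Define
$$P=Y-X+2C_1\sqrt t\,I .$$
The vectors $(\xi,\xi)$, $\xi\in\R^N$, lie in the kernel of $A_0$, and $(e,-e)$ is an eigenvector of $A_0$ with eigenvalue $-2\delta$. Testing (\ref{mat}) on these vectors and using (\ref{ld}), we obtain
$$0\le P\le C_2I,\qquad\langle Pe,e\rangle\ge4\delta(1-\delta)\ge\tau t^\tau .$$
Since $\tau p=\beta$, Lemma \ref{ell} applied to $P/C_2$ yields
\begin{equation}\label{gain}
F(e,P)\ge c\,t^{\beta/2}.
\end{equation}

On the other hand, $s\mapsto|s|^{p-2}$ is H\"older continuous with exponent $\min(1,p-2)=2\beta$ on bounded intervals. So $|q-e|\le C\sqrt t$ and $|X|\le C$ give $|F(q,X)-F(e,X)|\le Ct^\beta$. Together with (\ref{visc}) and $\beta\le\frac12$, this shows that
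\begin{align*}
F(e,P)&=\big[F(e,Y)-F(q,X)\big]+\big[F(q,X)-F(e,X)\big]+2C_1\sqrt t\,F(e,I)\\
&\le Ct^\beta .
\end{align*}
Comparing with (\ref{gain}), we find $t\ge t_0:=(c/C)^{2/\beta}$. The number $t_0$ depends only on $N$ and $p$, so the choice $\Lambda=\max(1,1/t_0)$ contradicts (\ref{small}). This proves (\ref{claim}).

\medskip
\noindent{\bf Conclusion.} Let $x_o,y\in B_r$. If $|x_o-y|\le R$, then (\ref{claim}) at the point $(x_o,y)$ gives
$$u(x_o)-v(y)\le m+2L|x_o-y| .$$
If $|x_o-y|>R$, the same inequality holds because $u(x_o)-v(y)-m\le M\le LR$. We may therefore take $c_r=2L$. When $u$ and $v$ are bounded, $M\le2(|u|_\infty+|v|_\infty)$, which gives the stated form of $c_r$. \qed

\end{document}
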